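\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Ha}{\mathcal H^2}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Rel}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\LARGE The kinetic Gibbs--Thomson law beyond singularities\\[.2cm]
for viscous Cahn--Hilliard\\[.2cm] and doubly nonlinear phase-field systems}
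\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We let the viscosity and the interfacial coefficient vanish together in a three-dimensional phase-separation system whose chemical potential contains a maximal monotone function of the rate. Globally in time, the limit phase boundary obeys at almost every point a Gibbs--Thomson law with an explicit kinetic term. Neither convergence of the energies nor regularity of the limit is assumed, and the multiplicity of the diffuse interfaces does not enter the law. This is proved for the viscous Cahn--Hilliard equation, and for the phase-field system with any monotone graph of linear growth, dry friction included. For the doubly nonlinear Cahn--Hilliard system we obtain two-sided bounds when the graph is bounded, and the exact law when the chemical potentials converge strongly. The proof uses single-layer subsolutions that are kept under control by cutting out small balls.
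\end{abstract}

\section{Introduction}

This paper is devoted to the limit as $\eps\searrow0$ of the system
\begin{align}
\pt(c\mu+u)-\Delta\mu=0\qquad&\text{in }\Omega\times(0,T),\label{s1}\\
\mu\in\alpha\eps\pt u+\beta(\eps\pt u)-\eps\Delta u+\eps^{-1}\psi'(u)\qquad&\text{in }\Omega\times(0,T),\label{s2}\\
\partial_{\bf n}u=0,\quad\mu=0\qquad&\text{on }\partial\Omega\times(0,T),\label{s3}\\
u(0)=u_{0,\eps},\quad c\mu(0)=c\mu_{0,\eps}\qquad&\text{in }\Omega.\label{s4}
\end{align}
Here $\Omega\subset\R^3$ is a smooth bounded domain, $\psi(r)=\frac14(1-r^2)^2$, $\alpha>0$, $c\ge0$, and $\beta$ is a maximal monotone graph.

For $c=0$ this is the doubly nonlinear Cahn--Hilliard system of Bonetti, Colli, Scarpa and Tomassetti \cite{BCST1,BCST2}. It reduces to the viscous Cahn--Hilliard equation \cite{NC} when $\beta=0$. For $c>0$ and $\beta=0$ it is the phase-field system of Caginalp \cite{Cag}, in which $\mu$ is a temperature. The graph $\beta$ describes a nonlinear resistance to the change of phase. The main example is dry friction, $\beta=\kappa\sign$, which models hysteresis \cite{BCT}.

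In \cite{BCST2} either the viscosity or the coefficient of $-\Delta u$ is sent to zero while the other one is kept fixed. In \eqref{s2} they vanish together, in the scaling in which both leave a trace on the interfaces. Formal asymptotics suggest that $u$ tends to $1$ in a set $E_t$ and to $-1$ outside, and that
\begin{equation}\label{law}
2\mu-\sigma H\in\sigma\alpha V+B(V)\quad\text{on }\partial E_t,\qquad
B(V):=\int_{-1}^1\beta\big(V\sqrt{2\psi(s)}\big)\,ds.
\end{equation}
Here $H$ is the mean curvature, $V$ is the normal velocity, and $\sigma$ is the surface tension. Together with \eqref{s1}, this is the Mullins--Sekerka problem ($c=0$) or the Stefan problem ($c>0$) with surface tension and nonlinear kinetic undercooling.

For linear kinetics, limits of this kind are known as long as the limit problem has a smooth solution \cite{ABC,CC}, and in symmetric situations \cite{Sto}. After singularities the obstacle is that several transition layers may collapse onto one surface. If an odd number $N$ of layers do so and $\beta=0$, the balance of forces gives $2\mu=N\sigma(H+\alpha V)$, which is not \eqref{law}. Soner \cite{Son} for the phase-field system, and Chen \cite{Chen} for the Cahn--Hilliard equation, proved global convergence to varifold formulations. As pointed out in \cite{RT}, these leave the problem of multiplicity open. Mugnai and R\"oger \cite{MR} obtained forced mean curvature flow for the limit varifold of perturbed Allen--Cahn equations. Other works exclude multiplicity by assuming that the energies converge \cite{LS,KL,LSt}.

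Laws that do not involve the multiplicity are available when there is no kinetic term. Building on Sch\"atzle \cite{Sch}, R\"oger \cite{Ro} obtained one for a time discretization of the sharp-interface problem; see also \cite{HS}. The closest result to ours is that of R\"oger and Tonegawa \cite{RT}. It concerns the stationary diffuse equation with chemical potentials bounded in $W^{1,p}$, $p>3$, hence continuous. It applies neither to $\mu\in L^2(0,T;H^1(\Omega))$ nor to equations with a viscous term.

Our main result, Theorem~\ref{main}, states that \eqref{law} holds almost everywhere on the phase boundary, for almost every time and for all data with $|u_{0,\eps}|\le1$ and bounded energy. This is proved for $c>0$ and every $\beta$ of linear growth, and for $c=0$ and linear $\beta$. To our knowledge it is new even for $\beta=0$, where it removes the multiplicity from the law in the setting of \cite{Son}. For $c=0$ and nonlinear $\beta$ the result is less complete: we obtain \eqref{law} if the chemical potentials converge strongly, and otherwise two inequalities.

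The proof does not try to follow the individual layers. At a typical time we touch the limit interface from one side by a $C^2$ set. From this set we start a subsolution that has a single layer, and we compute its initial velocity. Comparison with smooth sets goes back to \cite{ESS} and, in the presence of multiplicity, to \cite{RT}. The relative energy that we use is that of \cite{FLS}. The difficulty here is that a forcing in $L^2(0,T;H^1(\Omega))$ is supercritical: it may fold the layer of the subsolution or nucleate new ones. However, a subsolution may be lowered at any time. We use this freedom to cut out a ball whenever one of these events threatens, and we show that the total cost is negligible.

The paper is organized as follows. Section~\ref{sec:res} contains the assumptions and the statements. In Section~\ref{sec:comp} we construct the limit and study its geometry. The subsolutions are built in Section~\ref{sec:sub}, and the interface law is proved in Section~\ref{sec:end}.

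\section{Assumptions and main results}\label{sec:res}

We set $Q:=\Omega\times(0,T)$ and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. For a bounded interval $I$ let
\[
\X(I):=H^1(I;L^2(\Omega))\cap L^2(I;H^2(\Omega))\subset C^0(\bar I;H^1(\Omega)).
\]
We also use the notation
\begin{gather*}
p(r):=\sqrt{2\psi(r)},\qquad\Psi(r):=\int_{-1}^rp(s)\,ds,\qquad\sigma:=\Psi(1)=\frac{4}{3\sqrt2},\\
e(w):=\frac\eps2|\nabla w|^2+\frac{\psi(w)}\eps,\qquad\E(w):=\int_\Omega e(w),\qquad\A w:=-\eps\Delta w+\frac{\psi'(w)}\eps.
\end{gather*}
Note that $|\nabla\Psi(w)|\le e(w)$. For $w\in H^2_{loc}(\Omega)$ and $Z\in C^1_c(\Omega;\R^3)$, integration by parts gives
\begin{equation}\label{stress}
\int_\Omega\A w\;Z\cdot\nabla w=\int_\Omega\big(\eps\nabla w\cdot DZ\,\nabla w-e(w)\dive Z\big).
\end{equation}
The following comparison lemma will be applied to differences of sub- and supersolutions. The coefficient $a$ is then a difference quotient of a bi-Lipschitz increasing function.

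\begin{lem}\label{comp}
Let $a$ be measurable and bounded between two positive constants, and let $k\in L^\infty(I;L^3(\Omega))$. Suppose that $z\in\X(I)$ satisfies $a\pt z-\Delta z+kz\le0$, that $z\le0$ initially, and that either $\partial_{\bf n}z=0$ or $z\le0$ on $\partial\Omega\times I$. Then $z\le0$.
\end{lem}

\begin{proof}
Take smooth $a_j\to a$ a.e., with the same bounds. Let $y_j\in\X(I)$ solve
\[
a_j\pt y_j-\Delta y_j+ky_j=(a-a_j)\pt z
\]
with zero initial datum and homogeneous Neumann, respectively Dirichlet, condition. Test by $\pt y_j$ and use $\|ky_j\|_2\le C\|y_j\|_{H^1}$. The Gronwall lemma gives $y_j\to0$ in $C^0(\bar I;H^1(\Omega))$. The function $z+y_j$ satisfies the hypotheses with $a_j$ in place of $a$. Since $a_j$ is smooth, testing by $(z+y_j)^+$ and using the Gronwall lemma again gives $z+y_j\le0$.
\end{proof}

We assume that
\begin{gather}
0\in\beta(0),\qquad D(\beta)=\R,\qquad|s|\le M(1+|r|)\quad\forall\,r\in\R,\ s\in\beta(r),\label{hb}\\
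|u_{0,\eps}|\le1,\qquad\E(u_{0,\eps})+c\|\mu_{0,\eps}\|_2^2\le M,\label{hd}
\end{gather}
with $M$ independent of $\eps$. A solution is a triplet $u_\eps\in\X(0,T)$, $\mu_\eps\in L^2(0,T;H^1_0(\Omega))$, $\xi_\eps\in L^2(Q)$ that satisfies \eqref{s1} in $H^{-1}(\Omega)$, the conditions \eqref{s3}--\eqref{s4}, and
\begin{equation}\label{eq}
\mu_\eps=\alpha\eps\pt u_\eps+\xi_\eps+\A u_\eps,\qquad\xi_\eps\in\beta(\eps\pt u_\eps)\qquad\text{a.e.\ in }Q.
\end{equation}
For $c=0$ and regular data such solutions are provided by \cite[Thm.~2.2]{BCST2}. Our statements concern any family of solutions. The first one identifies the objects that appear in \eqref{law}.

\begin{thm}\label{limit}
Assume \eqref{hb}--\eqref{hd}. Every sequence $\eps\searrow0$ has a subsequence along which the following holds.
\begin{itemize}
\item[(i)] $u_\eps\to2\chi-1$ in $C^0([0,T];L^1(\Omega))$, where $\chi\in BV(Q)$ and $\chi(t)$ is the characteristic function of a set $E_t$ of finite perimeter. Moreover $\mu_\eps\wto\mu$ in $L^2(0,T;H^1_0(\Omega))$, strongly in $L^2(Q)$ if $c>0$, and
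\[
\pt(c\mu+2\chi)-\Delta\mu=0\quad\text{in }L^2(0,T;H^{-1}(\Omega)).
\]
\item[(ii)] Let $\Gamma_t:=\Omega\cap\partial^*E_t$, with outer normal $n$. For a.e.\ $t$ the measures $e(u_\eps(t))\,dx$ converge in $\Omega$ to a measure $m_t\ge\sigma\Ha\res\Gamma_t$, and $m_t/\sigma$ is the weight of an integral $2$-varifold with mean curvature vector ${\bf H}\in L^2_{loc}(m_t)$. Up to a null set, $\Gamma_t$ is covered by countably many $C^2$ surfaces. If $H$ denotes their mean curvature with respect to $n$ (positive when $E_t$ is a ball), then ${\bf H}=-Hn$ a.e.\ on $\Gamma_t$.
\item[(iii)] $\pt\chi=V\,\Ha\res\Gamma_t\,dt$ for an integrable function $V$.
\end{itemize}
\end{thm}

Thus $H$ and $V$ depend on the phase boundary only. On $\Gamma_t$ the function $\mu(t)$ is understood as a trace. In \eqref{law}, $B(V)$ is the closed interval with endpoints $\int_{-1}^1\min\beta(Vp(s))\,ds$ and $\int_{-1}^1\max\beta(Vp(s))\,ds$.

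\begin{thm}\label{main}
In the setting of Theorem~\ref{limit}, assume one of the following:
\begin{itemize}
\item[(a)] $c>0$;
\item[(b)] $c=0$ and $\beta$ is linear, possibly zero;
\item[(c)] $c=0$ and $\mu_\eps\to\mu$ strongly in $L^2(Q)$.
\end{itemize}
Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{mainlaw}
2\mu-\sigma H\in\sigma\alpha V+B(V)\qquad\Ha\text{-a.e.\ on }\Gamma_t.
\end{equation}
If $c=0$ and the range of $\beta$ lies in $[\kappa_-,\kappa_+]$, then, with no further assumption, for a.e.\ $t$
\begin{equation}\label{thr}
2\kappa_-\le2\mu-\sigma H-\sigma\alpha V\le2\kappa_+\qquad\Ha\text{-a.e.\ on }\Gamma_t.
\end{equation}
\end{thm}

Both assertions follow from a one-sided statement.

\begin{thm}\label{one}
In the setting of Theorem~\ref{limit}, let $b:\R\to\R$ be Lipschitz, with $0<\lambda\le b'\le\Lambda$ a.e.\ and $b(r)\ge\alpha r+\max\beta(r)$ for all $r$. Assume that $b$ is affine, or that $\mu_\eps\to\mu$ strongly in $L^2(Q)$. Then, for a.e.\ $t$,
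\[
2\mu-\sigma H\le B_b(V):=\int_{-1}^1b(Vp(s))\,ds\qquad\Ha\text{-a.e.\ on }\Gamma_t.
\]
\end{thm}

\begin{rmk}
For $\beta=0$ the law is $2\mu=\sigma(H+\alpha V)$. For $\beta=\kappa\sign$, it reads
\[
\sigma\alpha V=\sign(f)\,(|f|-2\kappa)^+,\qquad f:=2\mu-\sigma H.
\]
So dry friction survives in the limit as a threshold: the interface is pinned exactly where $|f|\le2\kappa$.
\end{rmk}

\begin{rmk}
We do not know whether the strong convergence in (c) always holds; the obstruction is a possible oscillation of $\mu_\eps$ in time. The quartic form of $\psi$ is needed in order to quote \cite{RS}, so the singular potentials of \cite{BCST2} are not covered. We make no claim on uniqueness for the limit problem or on the contact angle at $\partial\Omega$.
\end{rmk}

We shall use four published results.
\begin{itemize}
\item[(A)] \cite[Thms.~4.1 and 5.1]{RS}. Let $w_\eps\in H^2_{loc}(U)$, with $U\subset\R^3$ open. If $\int_U\big(e(w_\eps)+\eps^{-1}|\A w_\eps|^2\big)$ is bounded and $e(w_\eps)\,dx\wto m$, then $m/\sigma$ is the weight of an integral $2$-varifold with mean curvature in $L^2(m)$. (The case $w_\eps\in H^2_{loc}$ reduces to that of smooth functions by mollification.)
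\item[(B)] \cite[Thm.~1]{Me}. An integral varifold with locally bounded first variation is covered, up to a null set, by countably many $C^2$ submanifolds. On each of them the two mean curvature vectors agree a.e.
\item[(C)] The Michael--Simon inequality \cite[\S18]{Si}. On an integral $2$-varifold, $\|f\|_{L^2}\le C\int(|\nabla^Sf|+|{\bf H}|f)$ for $0\le f\in C^1_c$, where $\nabla^S$ is the tangential gradient.
\item[(D)] The Meyers--Ziemer inequality \cite[Thm.~5.12.4]{Zi}. If $\nu(B_\rho(x))\le K\rho^2$ for all balls of $\R^3$, then $\int|f|\,d\nu\le CK\int|\nabla f|\,dx$ for $f\in C^1_c(\R^3)$.
\end{itemize}

\section{Proof of Theorem~\ref{limit}}\label{sec:comp}

We omit the subscript $\eps$ when no confusion can arise, and we do not relabel subsequences.

\subsection{First estimate}
For $\zeta\in C^1(\bar\Omega)$, test \eqref{s1} by $\zeta\mu$ and \eqref{eq} by $\zeta\pt u$. This gives
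\begin{multline}\label{loc}
\frac d{dt}\int_\Omega\zeta\Big(e(u)+\frac c2\mu^2\Big)+\int_\Omega\zeta\big(|\nabla\mu|^2+\alpha\eps|\pt u|^2+\xi\pt u\big)\\
=-\int_\Omega(\mu\nabla\mu+\eps\pt u\nabla u)\cdot\nabla\zeta.
\end{multline}
Since $\xi\pt u\ge0$, the choice $\zeta=1$ yields
\begin{equation}\label{est1}
\sup_t\big(\E(u)+c\|\mu\|_2^2\big)+\int_Q\big(|\nabla\mu|^2+\eps|\pt u|^2+\xi\pt u\big)\le C.
\end{equation}
Hence $\Psi(u)$ is bounded in $L^\infty(0,T;W^{1,1}(\Omega))$ and $\pt\Psi(u)$ is bounded in $L^2(0,T;L^1(\Omega))$. The Ascoli theorem gives the convergence of $u_\eps$ in (i), and the limit takes the values $\pm1$ because $\int_\Omega\psi(u)\le C\eps$.

If $c>0$, then $c\mu_\eps+u_\eps$ is compact in $C^0([0,T];H^{-1}(\Omega))$. So $\mu_\eps$ converges in $L^2(0,T;H^{-1}(\Omega))$, and by interpolation in $L^2(Q)$. This proves (i).

By \eqref{loc}--\eqref{est1}, the functions $t\mapsto\int_\Omega\zeta(e(u)+\frac c2\mu^2)$ are bounded in $BV(0,T)$. Helly's theorem then gives $e(u_\eps(t))\,dx\wto m_t$ for a.e.\ $t$. By lower semicontinuity, $m_t\ge\sigma\Ha\res\Gamma_t$.

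\subsection{Second estimate}
We first record a consequence of the H\"older inequality. If $\E(u)\le C$, then
\begin{equation}\label{close}
\eps\|\varphi\|_4^2+\eps^3\|\nabla\varphi\|_2^2\to0\quad\Longrightarrow\quad\|e(u-\eps\varphi)-e(u)\|_1\to0.
\end{equation}
Indeed, $\sqrt{\psi(r)}=|1-r^2|/2$ and $\|u\|_4\le C$.

By the Fatou lemma, for a.e.\ $t$ there is a subsequence along which \eqref{eq} holds at time $t$ and $\|\mu(t)\|_{H^1}^2+\eps\|\pt u(t)\|_2^2\le C$. Fix such a $t$. By \eqref{hb} we can write
\[
\A u=\mu-g-f,\qquad|g|\le M,\qquad\eps^{-1}\|f\|_2^2\le C.
\]
Extend $\mu$ and $g$ by zero. Solve $(2-\eps^2\Delta)\varphi_1=\mu$ and $(2-\eps^2\Delta)\varphi_2=g$ in $\R^3$, and set $\varphi:=\varphi_1-\varphi_2$. Young's inequality for convolutions gives
\[
\|\varphi_1\|_{H^1(\R^3)}+\|\varphi_2\|_\infty+\|\varphi\|_6+\eps\|\nabla\varphi\|_2+\eps^{1/2}\|\varphi\|_\infty\le C.
\]
By \eqref{close}, the energy measures of $w:=u-\eps\varphi$ also converge to $m_t$. Moreover,
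\[
\A w=-f+3(1-w^2)\varphi-3\eps w\varphi^2-\eps^2\varphi^3.
\]
We have $\eps\int_\Omega w^2\varphi^4\le\eps\|w\|_4^2\|\varphi\|_8^4\le C\eps^{1/2}$. Thus, for fixed $\zeta\in C^1_c(\Omega)$,
\begin{equation}\label{will}
I:=\int_\Omega\zeta^2\frac{|\A w|^2}\eps\le C+C\int_\Omega\zeta^2\varphi_1^2\frac{\psi(w)}\eps.
\end{equation}
To bound the last term, introduce the potential
\[
U(y):=\int_\Omega\frac{\zeta^2\psi(w)}{\eps|x-y|}\,dx.
\]
Use \eqref{stress} with $Z=\zeta^2(x-y)/|x-y|$, after smoothing at $y$. In three dimensions,
\[
e(w)\dive Z-\eps\nabla w\cdot DZ\,\nabla w\ge\frac{2\zeta^2\psi(w)}{\eps|x-y|}-Ce(w),
\]
so that $\sup U\le C+CI^{1/2}$. Testing $-\Delta U=4\pi\zeta^2\psi(w)/\eps$ by $\varphi_1^2/U$ gives
\[
\int_\Omega\zeta^2\varphi_1^2\frac{\psi(w)}\eps\le\sup U\int_{\R^3}|\nabla\varphi_1|^2\le C+CI^{1/2}.
\]
With \eqref{will}, this shows that $I\le C$. Now (ii) follows from (A) and (B).

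\subsection{The velocity}
For $0\le\zeta\in C^0_c(Q)$, \eqref{est1} gives
\[
\sigma\int\zeta\,d|\pt\chi|\le\liminf\int_Q\zeta\,p(u)|\pt u|\le C\Big(\iint\zeta^2\,dm_t\,dt\Big)^{1/2}.
\]
Hence $|\pt\chi|\ll m_t\,dt$. Let $\Sigma$ be the part of the reduced boundary of $\{\chi=1\}\subset Q$ on which the normal has no spatial component. By the coarea formula, a.e.\ time slice of $\Sigma$ is $\Ha$-null, hence $m_t$-null. Therefore $|\pt\chi|(\Sigma)=0$, that is, $\pt\chi\ll|\nabla\chi|=\Ha\res\Gamma_t\,dt$. This proves (iii) and completes the proof of Theorem~\ref{limit}.

\subsection{Two lemmas on the limit}
By a \emph{box} we mean an open box $R=R'\times J\Subset\Omega$ with rational vertices, where $x=(x',x_3)$ up to a permutation and reflection of the coordinates. There are countably many boxes.

\begin{lem}\label{slice}
There is a set $\mathcal T_0\subset(0,T)$ of full measure with the following property. Let $R$ be a box and $\ell(x',t):=\int_J\chi(x',x_3,t)\,dx_3$. If $t_0,t_j\in\mathcal T_0$ and $t_j\searrow t_0$, then for a.e.\ $x'\in R'$
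\[
\frac{\ell(x',t_j)-\ell(x',t_0)}{t_j-t_0}\to\sum_{x\in\Gamma_{t_0}\cap(\{x'\}\times J),\ n_3(x)\ne0}\frac{V(x,t_0)}{|n_3(x)|}.
\]
\end{lem}

\begin{proof}
The measure $\pt\ell$ is the projection of $\pt\chi$. By the area formula, the part of $\Gamma_t$ on which $n_3=0$ projects onto a null set, and the rest of $V\Ha\res(\Gamma_t\cap R)$ projects onto a measure whose density is the above sum. So this sum is the density of the absolutely continuous part of $\pt\ell$. By the slicing theory of $BV$ functions \cite[\S3.11]{AFP}, for a.e.\ $x'$ the function $\ell(x',\cdot)$ agrees a.e.\ with a $BV$ function that has this density as its derivative at a.e.\ time. We conclude by Fubini's theorem.
\end{proof}

We call $(D,X,R)$ a \emph{test configuration} at time $t$ if:
\begin{itemize}
\item $D\Subset\Omega$ is open with $C^2$ boundary, $m_t(D)=0$, and $\chi(t)=1$ a.e.\ in $D$;
\item $X\in C^1_c(\Omega;\R^3)$, $|X|\le1$, and near $\partial D$ the field $X$ is the gradient of the signed distance from $\partial D$, taken positive in $D$;
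\item $R$ is a box, $X_3>0$ on $\bar R$, and $D\cap R=\{x\in R:x_3>h(x')\}$ for some $h\in C^2(\overline{R'};J)$.
\end{itemize}
On $\partial D$ we have $\dive X=-H_D$, where $H_D$ is the mean curvature of $\partial D$.

\begin{lem}\label{touch}
Let $t$ be as in Theorem~\ref{limit}(ii). Up to a null set, $\Gamma_t$ is a countable union of compact sets $K$, each of which admits a test configuration such that $K\subset\partial D\cap R$ and $H=H_D$ a.e.\ on $K$. Moreover, if $K'$ is the projection of $K$ on $R'$, then $\Gamma_t\cap(K'\times J)=K$ and $\chi(t)=\chi_D$ a.e.\ in $K'\times J$.
\end{lem}

\begin{proof}
Let $S$ be the support of $m_t$. Let $\mathcal M$ be one of the surfaces given by (B), with local signed distance $d$. By the density theorem for measures, for $\Ha$-a.e.\ $y\in\mathcal M$,
\[
\eta(r):=r^{-2}\int_{B_r(y)\setminus\mathcal M}(1+|{\bf H}|^2)\,dm_t\to0\quad\text{as }r\searrow0.
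\]
We claim that at such a point
\begin{equation}\label{flat}
s(r):=\sup_{S\cap B_r(y)}|d|=o(r^2).
\end{equation}
Rescale $B_r(y)$ to $B_1$ and set $f:=d/(s(r)+r^2)$. In the new variables $|f|\le1$ on $S$ and $|D^2f|\le C$. The curvature is $r{\bf H}$, and $|r{\bf H}||\nabla f|\le C|{\bf H}|$. For $k\in(0,1]$ put $k_i:=k(1-2^{-i})$ and $r_i:=\frac12+2^{-i-1}$. Let $a_i$ be the rescaled measure of $B_{r_i}\cap\{f>k_i\}$, so that $a_0\le\eta(r)$. Let $\zeta_i$ be a cutoff between $B_{r_{i+1}}$ and $B_{r_i}$, and set $f_i:=\zeta_i(f-k_i)^+$. The first variation along $\zeta_if_i\nabla f$ gives, for small $r$,
\[
\int|\nabla^Sf_i|^2\le C4^ia_i+C\int_{\{f_i>0\}}(1+|{\bf H}|)\le C4^ia_i^{1/2}.
\]
Apply (C) to $f_i^2$. The curvature term can be absorbed, since $\int_{\{f_i>0\}}|r{\bf H}|^2\le r^2\eta(r)$. We obtain $\int f_i^4\le Ca_i(\int|\nabla^Sf_i|^2)^2$, whence $a_{i+1}\le Ck^{-4}256^ia_i^2$. So $a_i\to0$ if $k=C\eta(r)^{1/4}$ with $C$ large. The same holds for $-f$, and therefore
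\[
s(r/2)\le C\eta(r)^{1/4}\big(s(r)+r^2\big).
\]
Iterating this inequality gives \eqref{flat}.

By Egorov's theorem it suffices to consider a compact set $K_0\subset\mathcal M\cap\Gamma_t$ on which \eqref{flat} holds uniformly, and to work near one point $y_0\in K_0$. There $\mathcal M$ is the graph of a $C^2$ function $h_0$ over a coordinate plane. Let $d_0(x')$ be the distance from $x'$ to the projection of the part of $K_0$ near $y_0$. By the uniformity of \eqref{flat}, there is a modulus of continuity $\omega_0$ such that, near $y_0$,
\[
S\subset\{|x_3-h_0(x')|\le\omega_0(d_0)\,d_0^2\}.
\]
Composing Whitney's regularized distance with a suitable $C^2$ function, we find $\vartheta\in C^2(\R^2)$ such that $\vartheta\ge\omega_0(d_0)d_0^2$ near $y_0'$ and $\vartheta,\nabla\vartheta,D^2\vartheta$ vanish on $\{d_0=0\}$.

In a small cylinder around $y_0$ the sets $\{x_3>h_0+\vartheta\}$ and $\{x_3<h_0-\vartheta\}$ are connected and do not meet $S$. So $\chi(t)$ is constant on each of them. Both have density $\frac12$ at $y_0\in\Gamma_t$, so the two constants differ. After a reflection, $\chi(t)=1$ on the upper set. Let $D$ be a $C^2$ subdomain of the upper set that coincides with it near $y_0$, and let $h:=h_0+\vartheta$. Choose $X$, then a small box $R\ni y_0$. Finally, let $K$ be the intersection of $K_0$ with a small closed ball around $y_0$.
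\end{proof}

\section{Construction of the subsolutions}\label{sec:sub}

In this section the hypotheses of Theorem~\ref{one} are in force. Subtracting $b(0)$ from $b$, $\mu_\eps$ and $\mu$, we may assume that $b(0)=0$; the boundary condition for $\mu_\eps$ will not be used again. If $b$ is affine we take $\lambda=\Lambda$. By \eqref{eq},
\begin{equation}\label{super}
b(\eps\pt u_\eps)+\A u_\eps\ge\mu_\eps\quad\text{a.e.\ in }Q.
\end{equation}

\subsection{The corrector}
We first construct a function $\eps\phi$ that accounts for the response of the pure phases to $\mu_\eps$. Set
\[
\bar b(r):=\Lambda r^+-\lambda r^-,\quad C_0:=1+\frac\Lambda\lambda,\quad\delta:=\frac1{16C_0},\quad\omega(r):=4\min\{\eps r^2,\delta|r|\}.
\]
Then $b(r+r')\le b(r)+\bar b(r')$ and $|\omega'|\le8\delta$. Consider the problem
\begin{equation}\label{corr}
\bar b(\eps^2\pt\phi)-\eps^2\Delta\phi+2\phi+\omega(\phi)=\min\{\mu_\eps,\delta/\eps\},\qquad\partial_{\bf n}\phi=0,\quad\phi(0)=0.
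\end{equation}

\begin{lem}\label{lcorr}
Problem \eqref{corr} has a bounded solution $\phi=\phi_\eps$ such that $\eps\phi\le\delta$ and
\[
\int_0^TN_\eps\le C,\qquad N_\eps:=\|\phi\|_{H^1}^2+\eps^4\|\pt\phi\|_{H^1}^2+\eps^4\|\phi\|_{H^3}^2.
\]
Moreover $2\phi_\eps\wto\mu$ in $L^2(0,T;H^1(\Omega))$, and $2\phi_\eps\to\mu$ in $L^2(Q)$ if $\mu_\eps\to\mu$ in $L^2(Q)$.
\end{lem}

\begin{proof}
Consider first $\bar b(\eps^2\pt\phi)+(2-\eps^2\Delta)\phi=G$, with the same initial and boundary conditions. This is solved by the Galerkin method with the Neumann eigenfunctions and a monotonicity argument. Test the difference of two such equations by $\eps^2\pt(\phi_1-\phi_2)$ and then compare terms. In the norm of $L^2(Q)$ we get
\begin{equation}\label{lip}
\lambda\|\eps^2\pt(\phi_1-\phi_2)\|\le\|G_1-G_2\|,\qquad\|\phi_1-\phi_2\|\le C_0\|G_1-G_2\|.
\end{equation}
Testing by $-\eps^2\Delta\pt\phi$ gives in the same way $\lambda\|\eps^2\nabla\pt\phi\|\le\|\nabla G\|$ and $\|\nabla(2-\eps^2\Delta)\phi\|\le C_0\|\nabla G\|$. In particular $\|\nabla\phi\|\le C_0\|\nabla G\|$.

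Since $8\delta C_0=\frac12$, the contraction principle in $L^2(Q)$, applied on a ball of $L^2(0,T;H^1(\Omega))$, solves \eqref{corr}. Elliptic regularity completes the bound on $N_\eps$. Thus $\phi\in C^0([0,T];H^2(\Omega))$, so $\phi$ is bounded. Comparison with the constant $\delta/\eps$ gives $\eps\phi\le\delta$.

Both $\omega(\phi)$ and $(\mu_\eps-\delta/\eps)^+$ tend to $0$ in $L^1(Q)$. If $b$ is affine, then $\bar b$ is linear, and \eqref{corr} gives $2\phi_\eps\to\mu$ in distributions. Suppose instead that $\mu_\eps\to\mu$ in $L^2(Q)$. Any $\phi^\circ\in C_c^\infty(Q)$ solves the auxiliary problem with $G=2\phi^\circ+O(\eps^2)$, and $\omega(\phi^\circ)=O(\eps)$. By \eqref{lip},
\[
\|\phi-\phi^\circ\|\le C_0\|\mu-2\phi^\circ\|+\tfrac12\|\phi-\phi^\circ\|+o(1).
\]
Since $\phi^\circ$ is arbitrary, the strong convergence follows.
\end{proof}

The layer of the subsolution will be described by the equation
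\begin{equation}\label{veq}
b(\eps\pt v)+\A v=3(1-v^2)\phi=Fp(v),\qquad F:=\frac4\sigma\phi,\qquad v=-1\ \text{ on }\partial\Omega,
\end{equation}
where $|v|\le1$. For an initial datum in $-1+H^1_0(\Omega)$ with values in $[-1,1]$, it has a solution in $\X$. To see this, write it as
\begin{equation}\label{veq2}
b(\eps\pt v)-\eps\Delta v=\eps^{-1}(1-v^2)^+(v+3\eps\phi).
\end{equation}
The right-hand side is Lipschitz in $v$, so the argument for \eqref{lip} and the Gronwall lemma give a solution by contraction. Lemma~\ref{comp} gives $|v|\le1$.

\begin{lem}\label{lsub}
Let $v$ solve \eqref{veq} on a time interval, and suppose that
\begin{equation}\label{safe}
v\le0\quad\text{wherever}\quad\eps\phi<-\delta.
\end{equation}
If $v+\eps\phi\le u_\eps$ initially, then this holds on the whole interval. Moreover, $-1+\eps\phi\le u_\eps$ in $Q$.
\end{lem}

\begin{proof}
For $w:=v+\eps\phi$ we have
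\[
\eps^{-1}\psi'(w)=\eps^{-1}\psi'(v)+2\phi-3(1-v^2)\phi+3\eps v\phi^2+\eps^2\phi^3.
\]
Hence, by \eqref{corr} and \eqref{veq},
\[
b(\eps\pt w)+\A w\le\mu_\eps-\omega(\phi)+3\eps v\phi^2+\eps^2\phi^3\le\mu_\eps.
\]
The last inequality holds for $|\eps\phi|\le\delta$ because then $\omega(\phi)=4\eps\phi^2$, and for $\eps\phi<-\delta$ because of \eqref{safe}. Now compare with \eqref{super}. For $v\equiv-1$, the Neumann case of Lemma~\ref{comp} and \eqref{hd} give $-1+\eps\phi\le u_\eps$ in $Q$. For general $v$ this shows that $w\le u_\eps$ on $\partial\Omega$, and the Dirichlet case of Lemma~\ref{comp} applies.
\end{proof}

\subsection{The initial data}
Passing to a subsequence, we may assume that $\eps\|\phi_\eps(t)\|_{H^1}^2\to0$ for a.e.\ $t$, and that $N_\eps\,dt$ converges to a finite measure. Let $\mathcal T\subset\mathcal T_0$ be the set of those times at which this convergence and Theorem~\ref{limit}(ii) hold, the limit measure has finite upper density, and $\mu$ has a Lebesgue point as an element of $L^2(0,T;H^1(\Omega))$. The set $\mathcal T$ has full measure. The rest of the section proves the following statement.

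\begin{prop}\label{key}
Let $t_0\in\mathcal T$, let $(D,X,R)$ be a test configuration at time $t_0$, and let $t_j\searrow t_0$ with $t_j\in\mathcal T$. Define $V_D$ on $\partial D$ by $B_b(V_D)=2\mu(t_0)-\sigma H_D$. Then, for every Borel set $A\subset R'$,
\[
\liminf_{j\to\infty}\frac1{t_j-t_0}\int_{A\times J}\big(\chi(t_j)-\chi_D\big)\ge\int_{\partial D\cap(A\times J)}V_D\,d\Ha.
\]
\end{prop}

Note that $B_b$ is increasing and bi-Lipschitz, so $V_D$ is well defined. Constants may now depend on $t_0$ and on the configuration. We use the relative energy
\[
\Rel(v):=\int_\Omega\big(e(v)-X\cdot\nabla\Psi(v)\big)=\E(v)+\int_\Omega\Psi(v)\dive X.
\]
Since $|X|\le1$, expanding the squares shows that
\begin{equation}\label{coer}
\frac1{2\eps}\int_\Omega|\eps\nabla v-p(v)X|^2\le\Rel(v),\qquad\frac1{2\eps}\int_\Omega|p(v)-\eps X\cdot\nabla v|^2\le\Rel(v).
\end{equation}

Set $\tilde u:=\min\{u_\eps-\eps\phi,1\}$, so that $\tilde u\ge-1$ by Lemma~\ref{lsub}. By \eqref{close} and $m_{t_0}(D)=0$, the energy of $\tilde u(t_0)$ tends to zero on each compact subset of $D$. Apply the standard recovery construction \cite{Mo} to inner parallel sets of $D$ that exhaust $D$ slowly enough. This gives functions $q_\eps$ with values in $[-1,1]$, equal to $-1$ outside compact sets $D_\eps\subset D$, such that
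\[
q_\eps\to2\chi_D-1\ \text{ in }L^1(\Omega),\qquad\E(q_\eps)\to\sigma\Ha(\partial D),\qquad\int_{D_\eps}e(\tilde u(t_0))\to0.
\]
Then $v_0:=\min\{\tilde u(t_0),q_\eps\}$ satisfies $v_0\to2\chi_D-1$ in $L^1(\Omega)$ and $\Rel(v_0)\to0$.

Put $\tau=\tau_j:=t_j-t_0$ and $F_0:=2\mu(t_0)/\sigma$. For each large $j$ we choose $\eps=\eps_j$ so small that
\begin{gather}
\eps^{1/2}+\Rel(v_0)+\|\Psi(v_0)-\sigma\chi_D\|_1+\|\Psi(\tilde u(t_j))-\sigma\chi(t_j)\|_1\le\tau^2,\label{ch1}\\
\int_{t_0}^{t_0+2\tau}N_\eps\le C\tau,\qquad\frac1\tau\int_{t_0}^{t_j}F\,dt\wto F_0\quad\text{in }H^1(\Omega)\text{ as }j\to\infty.\label{ch2}
\end{gather}
If $\mu_\eps$ converges strongly, we also require
\begin{equation}\label{ch3}
\frac1\tau\int_{t_0}^{t_j}\|F-F_0\|_2^2\,dt\to0.
\end{equation}
These choices are possible by Lemma~\ref{lcorr} and the definition of $\mathcal T$. From now on all limits are taken as $j\to\infty$.

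\subsection{The flow with excisions}
Let $x\in\bar\Omega$ and $\rho\ge\eps$. To \emph{excise} the ball $B_\rho(x)$ means to replace $v$ by
\[
\min\{v,\,-1+2\eps^{-1}\dist(\cdot,B_\rho(x))\}.
\]
This lowers $v$, makes it equal to $-1$ in the ball, and changes it only in $B_{2\rho}(x)$. It also preserves the boundary value and the bound $|v|\le1$. The change of $\Psi(v)$ is at most $C\rho^3$ in $L^1(\Omega)$, and $\Rel(v)$ increases by at most
\begin{equation}\label{cost}
C_1\rho^2-\int_{\Omega\cap B_\rho(x)}e(v),
\end{equation}
where $C_1$ depends only on $X$ and $\Omega$. We start from $v(t_0)=v_0$ and solve \eqref{veq} up to time $t_j$, with excisions of two kinds.

\medskip\noindent\emph{Excisions of the first kind.} These enforce \eqref{safe}. Let $s_i:=t_0+i\eps^2$ and $I_i:=[s_i,s_{i+1}]$, for those $i\ge0$ with $s_i<t_j$. Extend $\phi$ to $\R^3$ by an operator that is bounded on $H^k$ for $0\le k\le3$, and define the measures
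\[
\nu_i(G):=\int_{I_i}\int_G\Big(\phi^2+|\nabla\phi|^2+\eps^4\big(|\pt\phi|^2+|\nabla\pt\phi|^2+|D^3\phi|^2\big)\Big).
\]
By \eqref{ch2}, $\sum_i\nu_i(\R^3)\le C\tau$. We claim that there is $\theta>0$, independent of $\eps$, such that
\begin{equation}\label{morrey}
\nu_i(B_\rho(x))\le\theta\rho^{3/2}\quad\forall\,\rho\in[\eps,1]\qquad\Longrightarrow\qquad\eps|\phi(x,t)|\le\delta\quad\forall\,t\in I_i.
\end{equation}
Let $t\in I_i$, and let $\phi_\rho$ be the mean of $\phi(t)$ over $B_\rho(x)$. The Sobolev inequality in time gives
\[
\eps^2\|\phi(t)\|^2_{H^1(B_\rho(x))}\le C\nu_i(B_\rho(x)).
\]
Hence $\eps|\phi_\rho|\le C\theta^{1/2}$ for $\rho\in[\frac12,1]$. By the Poincar\'e inequality, $\eps|\phi_\rho-\phi_{\rho/2}|\le C\theta^{1/2}\rho^{1/4}$ for $\rho\in[\eps,1]$. Finally, rescale $B_\eps(x)\times I_i$ to unit size and apply to the gradient the embedding $H^1(0,1;L^2)\cap L^2(0,1;H^2)\subset C^0([0,1];L^6)$. This gives
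\[
\eps|\phi(x,t)-\phi_\eps|\le C\big(\eps^{-1}\nu_i(B_\eps(x))\big)^{1/2}\le C\theta^{1/2},
\]
where $\phi_\eps$ is the mean over $B_\eps(x)$. Summing over the dyadic radii proves \eqref{morrey}.

By Vitali's lemma there are finitely many disjoint balls $B_{\rho_{ik}}(x_{ik})$, with $\eps\le\rho_{ik}\le1$ and $\nu_i(B_{\rho_{ik}}(x_{ik}))>\theta\rho_{ik}^{3/2}$, whose fivefold enlargements cover all points of $\bar\Omega$ at which the hypothesis of \eqref{morrey} fails. Thus $\sum_{i,k}\rho_{ik}^{3/2}\le C\tau$, and so
\begin{equation}\label{first}
\sum_{i,k}\rho_{ik}^2\le C\tau^{4/3}.
\end{equation}
At time $s_i$ we excise all the balls $B_{L\rho_{ik}}(x_{ik})$, with $L:=7+8/\lambda$.

Let us check that \eqref{safe} then holds on $I_i$. By \eqref{veq2} and $\eps\phi\le\delta$, the function $y:=v+1\in[0,2]$ satisfies $b(\eps\pt y)-\eps\Delta y\le4y/\eps$. The function
\[
\bar y:=2\exp\Big(\frac{8(t-s_i)}{\lambda\eps^2}+\frac{\sqrt{|x-x_{ik}|^2+\eps^2}-L\rho_{ik}}\eps\Big)
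\]
satisfies the opposite inequality, because $\eps^2\Delta\bar y\le4\bar y$. We have $y\le\bar y$ on $\partial\Omega$, and also at time $s_i$ after the excision. Further excisions only lower $y$. By Lemma~\ref{comp}, $y\le\bar y$ on $I_i$. On $B_{5\rho_{ik}}(x_{ik})\times I_i$ we have $\bar y\le2\exp(-1)<1$, so $v<0$ there, as required.

\medskip\noindent\emph{Excisions of the second kind.} These maintain the density bound
\begin{equation}\label{dens}
\int_{\Omega\cap B_\rho(x)}e(v)<(C_1+1)\rho^2\qquad\forall\,x\in\bar\Omega,\ \rho\in[\eps,1].
\end{equation}
Whenever \eqref{dens} fails, we stop the flow and excise a ball for which it fails. We repeat this until \eqref{dens} holds, and then restart. By \eqref{cost}, each such excision lowers $\Rel\ge0$ by at least $\rho^2\ge\eps^2$, so only finitely many are needed at a given time. Solutions of \eqref{veq} are continuous in $H^1(\Omega)$, so the flow then runs for a positive time.

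\subsection{The main estimate}
Write $p=p(v)$. While the flow runs, the measure $\eps^{-1}p^2\,dx$ on $\Omega$ gives mass at most $C\rho^2$ to every ball of radius $\rho$. This follows from \eqref{dens} for $\rho\ge\eps$ and from $|v|\le1$ for $\rho<\eps$. Applying (D) to the square of an extension of $f$, we get
\begin{equation}\label{trace}
\int_\Omega f^2\frac{p^2}\eps\le C\|f\|_2\|f\|_{H^1}\qquad\forall\,f\in H^1(\Omega).
\end{equation}
Testing \eqref{veq} by $\pt v$ gives, between excisions,
\begin{equation}\label{rel}
\frac d{dt}\Rel(v)+\int_\Omega b(\eps\pt v)\pt v=\int_\Omega(F+\dive X)\,\pt\Psi(v).
\end{equation}
By \eqref{trace}, the right-hand side is at most $\frac\lambda2\int_\Omega\eps|\pt v|^2+C(1+N_\eps)$. We integrate in time and use \eqref{ch1}, \eqref{ch2}, \eqref{cost} and \eqref{first}. At every stage of the construction this yields
\begin{equation}\label{est}
\sup_t\Rel(v)+\iint\eps|\pt v|^2+\sum_{\text{second kind}}\rho^2\le C\tau.
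\end{equation}
Here and below, time derivatives and their integrals refer to the intervals between excisions. In particular the total number of excisions is finite, and the construction reaches $t_j$. By \eqref{first} and \eqref{est}, the radii of all excised balls satisfy
\begin{equation}\label{vol}
\sum\rho^3\le C\tau^{3/2}.
\end{equation}
Since $\iint|\pt\Psi(v)|\le C\tau$, we also have
\begin{equation}\label{near}
\sup_t\|\Psi(v(t))-\sigma\chi_D\|_1\le C\tau.
\end{equation}

Lemma~\ref{lsub} applies between excisions, and excisions lower $v$. Hence $v(t_j)\le\tilde u(t_j)$. With \eqref{ch1} and \eqref{vol}, this gives
\begin{equation}\label{below}
\frac{\chi(t_j)-\chi_D}\tau\ge z_j+r_j,\qquad z_j:=\frac1{\sigma\tau}\int_{t_0}^{t_j}\pt\Psi(v)\,dt,\qquad\|r_j\|_1\to0.
\end{equation}

\subsection{Passage to the limit}
We write $\av f:=\tau^{-1}\int_{t_0}^{t_j}\int_\Omega f$. If $f$ is bounded and continuous on $\bar\Omega\times(-1,1)$, then
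\begin{equation}\label{prof}
\av{f(x,v)\,\eps^{-1}p^2}\to\int_{\partial D}\int_{-1}^1f(x,s)\,p(s)\,ds\,d\Ha.
\end{equation}
To see this, first let $f=\zeta(x)g(s)$ with smooth factors, and put $G(s):=\int_{-1}^sgp$. By \eqref{coer} and \eqref{est}, the left-hand side equals
\[
\av{\zeta X\cdot\nabla G(v)}+o(1)=-\av{G(v)\dive(\zeta X)}+o(1).
\]
By \eqref{near}, this tends to $G(1)\int_{\partial D}\zeta$. The general case follows, because the limit measure does not charge $\{s=\pm1\}$.

By \eqref{est}, every bounded Borel function $\zeta$ on $\Omega$ satisfies
\begin{equation}\label{cs}
\int_\Omega|\zeta z_j|\le C\av{\zeta^2\eps^{-1}p^2}^{1/2}.
\end{equation}
In view of \eqref{prof}, along a subsequence $z_j\,dx\wto\widehat V\,\Ha\res\partial D$ for some $\widehat V\in L^2(\partial D)$. We claim that $\widehat V=V_D$, so that the whole sequence converges. Set $f_D:=2\mu(t_0)-\sigma H_D$ and fix $Y\in C^\infty_c(\Omega)$.

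Test \eqref{veq} by $YX\cdot\nabla v$. By \eqref{ch2} and \eqref{near},
\[
\av{FYX\cdot\nabla\Psi(v)}=-\av{\Psi(v)\dive(FYX)}\to\int_{\partial D}2\mu(t_0)Y.
\]
Next use \eqref{stress} with $Z=YX$. By \eqref{coer}, we may replace $\eps\nabla v\otimes\nabla v$ by $\eps^{-1}p^2X\otimes X$ and $e(v)$ by $\eps^{-1}p^2$, with errors that tend to zero in $L^1(\Omega)$. On $\partial D$ we have $X\cdot DZ\,X-\dive Z=YH_D$. Hence \eqref{prof} gives
\[
\av{\A v\;YX\cdot\nabla v}\to\sigma\int_{\partial D}YH_D.
\]
Finally, by \eqref{coer} and \eqref{est}, in the term that contains $b$ we may replace $X\cdot\nabla v$ by $p/\eps$. We conclude that
\begin{equation}\label{m1}
\av{b(\eps\pt v)\,Yp/\eps}\to\int_{\partial D}f_DY.
\end{equation}
If $b$ is linear, the left-hand side equals $\lambda\sigma\int_\Omega Yz_j$. So $B_b(\widehat V)=\lambda\sigma\widehat V=f_D$, which is the claim.

Otherwise \eqref{ch3} holds, and we use Minty's argument. For smooth $F^\circ$, \eqref{trace} and \eqref{est} give
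\[
\big|\av{(F-F^\circ)\pt\Psi(v)}\big|^2\le\frac C\tau\int_{t_0}^{t_j}\|F-F^\circ\|_2\|F-F^\circ\|_{H^1}\,dt.
\]
By \eqref{ch2}--\eqref{ch3}, the upper limit of the right-hand side tends to zero as $F^\circ\to F_0$ in $H^1(\Omega)$. Now integrate \eqref{rel}. The initial value of $\Rel$ and the sum of its upward jumps are $o(\tau)$, by \eqref{ch1} and \eqref{first}. Therefore
\begin{equation}\label{m2}
\limsup\av{b(\eps\pt v)\pt v}\le\int_{\partial D}f_D\widehat V.
\end{equation}
The function
\[
\mathcal G(x,s):=\int_{-1}^sb(Y(x)p(r))\,dr-\sigma^{-1}B_b(Y(x))\Psi(s)
\]
vanishes at $s=\pm1$, so $|\mathcal G(x,s)|\le Cp(s)$. Hence $\int_\Omega|\mathcal G(x,v)|\le C\eps^{1/2}\le C\tau^2$ at times $t_0$ and $t_j$. Together with \eqref{vol}, this gives $\av{\pt\mathcal G(x,v)}\to0$. Using also \eqref{prof}, we obtain
\begin{equation}\label{m3}
\av{b(Yp)\,\pt v}\to\int_{\partial D}B_b(Y)\widehat V,\qquad\av{b(Yp)\,Yp/\eps}\to\int_{\partial D}B_b(Y)Y.
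\end{equation}
By monotonicity, $\av{(b(\eps\pt v)-b(Yp))(\pt v-Yp/\eps)}\ge0$. Inserting \eqref{m1}--\eqref{m3}, we find
\[
\int_{\partial D}\big(f_D-B_b(Y)\big)(\widehat V-Y)\ge0.
\]
This extends to all $Y\in L^2(\partial D)$, since $B_b$ is Lipschitz. Choosing $Y=\widehat V+sY'$ and letting $s\to0$ gives $B_b(\widehat V)=f_D$. The claim is proved.

It remains to pass from continuous test functions to Borel sets. Since $X_3$ is bounded below by a positive constant on $R$, we have there
\[
\eps^{-1}p^2\le C\partial_3\Psi(v)+C\eps^{-1}|\eps\nabla v-pX|^2.
\]
Also $\int_J\partial_3\Psi(v)\,dx_3\le\sigma$. So \eqref{cs} gives, for bounded Borel $\zeta=\zeta(x')$,
\[
\int_R|\zeta z_j|\le C\|\zeta\|_{L^2(R')}+C\tau^{1/2}\sup|\zeta|.
\]
For $\zeta\in C^0_c(R')$ we have $\int_R\zeta z_j\to\int_{\partial D\cap R}\zeta V_D$. Indeed, the graph of $h$ stays away from $R'\times\partial J$, and by \eqref{cs} and \eqref{prof} the measures $|z_j|\,dx$ concentrate on $\partial D$. Approximating $\chi_A$ in $L^2(R')$ by such functions, we obtain
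\[
\int_{A\times J}z_j\to\int_{\partial D\cap(A\times J)}V_D\,d\Ha.
\]
In view of \eqref{below}, Proposition~\ref{key} is proved.

\section{Proof of Theorems~\ref{main} and \ref{one}}\label{sec:end}

\subsection{The one-sided law}
Let $t_0\in\mathcal T$, and let $K$ and $(D,X,R)$ be as in Lemma~\ref{touch}. Take $t_j\searrow t_0$ in $\mathcal T$. On $K'\times J$ we have $\chi(t_0)=\chi_D$, and each vertical segment meets $\Gamma_{t_0}$ at a single point. By Lemma~\ref{slice}, for a.e.\ $x'\in K'$,
\[
\frac1{t_j-t_0}\int_J\big(\chi(t_j)-\chi_D\big)\,dx_3\to V\big((x',h(x')),t_0\big)\sqrt{1+|\nabla h(x')|^2}.
\]
On any Borel set $A\subset K'$ on which this convergence is uniform, Proposition~\ref{key} yields
\[
\int_{K\cap(A\times J)}V\,d\Ha\ge\int_{K\cap(A\times J)}V_D\,d\Ha.
\]
By Egorov's theorem, $V\ge V_D$ a.e.\ on $K$. Since $B_b$ is increasing and $H_D=H$ a.e.\ on $K$,
\[
B_b(V)\ge B_b(V_D)=2\mu(t_0)-\sigma H\quad\text{a.e.\ on }K.
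\]
Countably many such sets $K$ cover almost all of $\Gamma_{t_0}$. This proves Theorem~\ref{one}.

\subsection{The kinetic Gibbs--Thomson law}
In cases (a) and (c), $\mu_\eps\to\mu$ in $L^2(Q)$. For integers $N>M$ set
\[
b_N(r):=\alpha r+\sup_{s\in\R}\big(\max\beta(s)-N|r-s|\big).
\]
By \eqref{hb}, the supremum is finite, nondecreasing and $N$-Lipschitz in $r$. So $b_N$ is admissible in Theorem~\ref{one}. Since $\max\beta$ is upper semicontinuous, $b_N(r)$ decreases to $\alpha r+\max\beta(r)$. Monotone convergence gives, for a.e.\ $t$,
\begin{equation}\label{up}
2\mu-\sigma H\le\sigma\alpha V+\max B(V)\quad\text{a.e.\ on }\Gamma_t.
\end{equation}
In case (b) we get \eqref{up} directly from the linear function $b(r)=\alpha r+\beta(r)$. If the range of $\beta$ lies in $[\kappa_-,\kappa_+]$, the affine function $b(r)=\alpha r+\kappa_+$ gives the upper bound in \eqref{thr}.

Finally, $(-u_\eps,-\mu_\eps,-\xi_\eps)$ solves the system with the graph $r\mapsto-\beta(-r)$, which satisfies the same assumptions. This change replaces $E_t$ by its complement and $(\mu,H,V)$ by $(-\mu,-H,-V)$. The inequalities already proved then give $2\mu-\sigma H\ge\sigma\alpha V+\min B(V)$ in cases (a)--(c), and the lower bound in \eqref{thr}. The proof of Theorem~\ref{main} is complete.

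\begin{thebibliography}{99}\small

\bibitem{ABC} N.D.~Alikakos, P.W.~Bates and X.~Chen. Convergence of the Cahn--Hilliard equation to the Hele-Shaw model. {\it Arch. Rational Mech. Anal.} {\bf 128} (1994), 165--205.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. {\it Functions of bounded variation and free discontinuity problems}. Oxford University Press (2000).

\bibitem{BCST1} E.~Bonetti, P.~Colli, L.~Scarpa and G.~Tomassetti. A doubly nonlinear Cahn--Hilliard system with nonlinear viscosity. {\it Commun. Pure Appl. Anal.} {\bf 17} (2018), 1001--1022.

\bibitem{BCST2} E.~Bonetti, P.~Colli, L.~Scarpa and G.~Tomassetti. Bounded solutions and their asymptotics for a doubly nonlinear Cahn--Hilliard system. arXiv:1908.02079.

\bibitem{BCT} E.~Bonetti, P.~Colli and G.~Tomassetti. A non-smooth regularization of a forward-backward parabolic equation. {\it Math. Models Methods Appl. Sci.} {\bf 27} (2017), 641--661.

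\bibitem{Cag} G.~Caginalp. Stefan and Hele-Shaw type models as asymptotic limits of the phase-field equations. {\it Phys. Rev. A} {\bf 39} (1989), 5887--5896.

\bibitem{CC} G.~Caginalp and X.~Chen. Convergence of the phase field model to its sharp interface limits. {\it European J. Appl. Math.} {\bf 9} (1998), 417--445.

\bibitem{Chen} X.~Chen. Global asymptotic limit of solutions of the Cahn--Hilliard equation. {\it J. Differential Geom.} {\bf 44} (1996), 262--311.

\bibitem{ESS} L.C.~Evans, H.M.~Soner and P.E.~Souganidis. Phase transitions and generalized motion by mean curvature. {\it Comm. Pure Appl. Math.} {\bf 45} (1992), 1097--1123.

\bibitem{FLS} J.~Fischer, T.~Laux and T.M.~Simon. Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies. {\it SIAM J. Math. Anal.} {\bf 52} (2020), 6222--6233.

\bibitem{HS} S.~Hensel and K.~Stinson. Weak solutions of Mullins--Sekerka flow as a Hilbert space gradient flow. {\it Arch. Ration. Mech. Anal.} {\bf 248} (2024), Paper No.~8.

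\bibitem{KL} M.~Kroemer and T.~Laux. The Hele-Shaw flow as the sharp interface limit of the Cahn--Hilliard equation with disparate mobilities. arXiv:2111.14505.

\bibitem{LSt} T.~Laux and K.~Stinson. Sharp interface limit of the Cahn--Hilliard reaction model for lithium-ion batteries. arXiv:2209.07380.

\bibitem{LS} S.~Luckhaus and T.~Sturzenhecker. Implicit time discretization for the mean curvature flow equation. {\it Calc. Var. Partial Differential Equations} {\bf 3} (1995), 253--271.

\bibitem{Me} U.~Menne. Second order rectifiability of integral varifolds of locally bounded first variation. {\it J. Geom. Anal.} {\bf 23} (2013), 709--763.

\bibitem{Mo} L.~Modica. The gradient theory of phase transitions and the minimal interface criterion. {\it Arch. Rational Mech. Anal.} {\bf 98} (1987), 123--142.

\bibitem{MR} L.~Mugnai and M.~R\"oger. Convergence of perturbed Allen--Cahn equations to forced mean curvature flow. {\it Indiana Univ. Math. J.} {\bf 60} (2011), 41--75.

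\bibitem{NC} A.~Novick-Cohen. On the viscous Cahn--Hilliard equation. In {\it Material instabilities in continuum mechanics}, Oxford University Press (1988), 329--342.

\bibitem{Ro} M.~R\"oger. Existence of weak solutions for the Mullins--Sekerka flow. {\it SIAM J. Math. Anal.} {\bf 37} (2005), 291--301.

\bibitem{RS} M.~R\"oger and R.~Sch\"atzle. On a modified conjecture of De Giorgi. {\it Math. Z.} {\bf 254} (2006), 675--714.

\bibitem{RT} M.~R\"oger and Y.~Tonegawa. Convergence of phase-field approximations to the Gibbs--Thomson law. {\it Calc. Var. Partial Differential Equations} {\bf 32} (2008), 111--136.

\bibitem{Sch} R.~Sch\"atzle. Hypersurfaces with mean curvature given by an ambient Sobolev function. {\it J. Differential Geom.} {\bf 58} (2001), 371--420.

\bibitem{Si} L.~Simon. {\it Lectures on geometric measure theory}. Australian National University, Canberra (1983).

\bibitem{Son} H.M.~Soner. Convergence of the phase-field equations to the Mullins--Sekerka problem with kinetic undercooling. {\it Arch. Rational Mech. Anal.} {\bf 131} (1995), 139--197.

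\bibitem{Sto} B.~Stoth. A sharp interface limit of the phase field equations: one-dimensional and axisymmetric. {\it European J. Appl. Math.} {\bf 7} (1996), 603--633.

\bibitem{Zi} W.P.~Ziemer. {\it Weakly differentiable functions}. Springer, New York (1989).

\end{thebibliography}
\end{document}
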